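\documentclass[11pt]{amsart}
\usepackage{geometry,amsthm,amsmath,amssymb}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\M}{\mathcal M_{N,K}}
\newcommand{\R}{\mathbb R}
\newcommand{\Zn}{\mathbb Z_N}
\newcommand{\Uch}{\Phi_{ch}^{\alpha,\beta}}
\newcommand{\Usum}{\Phi_{sum}^{\eta}}
\newcommand{\Udiag}{\Phi_{diag}^{\delta}}
\newcommand{\Umain}{\Phi^{\alpha,\beta,\delta,\eta}}

\begin{document}

\title{The chain potential and the equidistribution of Parseval frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of a theorem by Bodmann and Haas on real or
complex finite Parseval frames: if a Gram matrix is critical for a whole family
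of their combined frame potentials and has a sufficiently small potential, then
it is equidistributed. We differentiate the potential along one explicit type
of curve. The derivative is a quadratic polynomial in a weight parameter, and
for suitable curves its top two coefficients become sums of squares. Their
vanishing gives the theorem. No gradient has to be computed. The argument also
shows that the chain potential alone characterizes equidistribution among the
Parseval frames that are not orthodecomposable.
\end{abstract}

\maketitle

\section{Introduction}

Frame potentials turn the design of structured frames into a problem of
optimization. The model case is due to Benedetto and Fickus, who identified the
unit-norm tight frames as the minimizers of such a potential \cite{BF03}. A
finer structure, equiangularity, is desirable in coding and communications
\cite{HP04,HS03}, but is available only for special sizes of frames. This led
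Bodmann and Haas to the larger class of equidistributed Parseval frames, in
which all columns of the Gram matrix contain the same list of magnitudes
\cite{BH15}, see also \cite{Haas15}. They formed a potential
$\Umain=\Uch+\Udiag+\Usum$ from a chain, a diagonal and a sum potential. Their
main theorem \cite[Section 4.3.4]{BH15} asserts that a Gram matrix of small
potential is equidistributed if it stays critical while $\alpha$, $\beta$ and
$\delta$ range over open intervals.

The proof in \cite{BH15}, the only one we know of, lifts the potentials to the
unitary or orthogonal group and computes their gradients entry by entry, passing
from exponential potentials through row sums and links to the chain.
Differentiating in $\delta$ yields equal norms. Differentiating the
superdiagonal of the gradient in $\beta$ then yields a third-order cyclic
recurrence for the row sums, which is solved by diagonalizing a circulant
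matrix.

We replace all of these steps with one directional derivative. The chain
potential has the form $\|Dr+\beta Ds\|^2$, where $D$ takes cyclic differences,
the vector $r$ depends on the off-diagonal entries of the Gram matrix, and the
vector $s$ depends on its diagonal. An explicit rotation moves $Ds$ with any
prescribed velocity $Du$. Along this rotation, criticality says that
$$
   \langle Dr+\beta Ds,\; D\dot r+\beta Du\rangle
$$
does not depend on $\beta$. The choice $u=s$ gives $Ds=0$, and the choice $u=r$
then gives $Dr=0$. In particular, three values of $\beta$ and a single value of
$\delta$ suffice.

Several ingredients come from earlier work. We keep from \cite{BH15} the idea of
varying $\beta$, the use of Jensen's inequality to exclude zero entries, and the
detection of equidistribution by exponential sums. Dykema and Strawn showed that
the diagonal of a projection can be moved in every trace-preserving direction
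exactly when the frame is not orthodecomposable \cite[Lemma 4.2]{DS06}. Our
rotation is an explicit form of this fact for matrices without zero entries. It
also resembles the norm-equalizing flow of Bodmann and Casazza \cite{BC10}. The
contribution made here is the choice of directions that turns the coefficients
into sums of squares. None of the cited results is assumed in the proofs.

The paper is arranged as follows. Section~\ref{sec:prelim} collects the
definitions, and Section~\ref{sec:bounds} shows that a small potential excludes
zero entries. Section~\ref{sec:crit} contains the variation and the proof of
the main result, Theorem~\ref{thm:main}. It ends with an extension to Gram
matrices that may have zero entries.

\section{Preliminaries}\label{sec:prelim}

\subsection{Parseval frames and equidistribution}

Let $\mathbb F=\R$ or $\mathbb C$, let $N\ge2$ and $1\le K\le N$. All indices
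run through $\Zn$. The Gram matrices of Parseval frames of $N$ vectors for
$\mathbb F^K$ form the manifold
$$
  \M=\{G\in\mathbb F^{N\times N}: G=G^*=G^2,\ \operatorname{tr}G=K\}\,.
$$
Each $G\in\M$ satisfies
\begin{equation}\label{eq:parseval}
   G_{x,x}=\sum_j|G_{j,x}|^2 \qquad\text{and}\qquad \sum_{j,l}|G_{j,l}|^2=K\,.
\end{equation}
For a smooth function $\Phi$ on $\M$, the condition $\nabla\Phi(G)=0$ means that
$\frac{d}{dt}\big|_{t=0}\Phi(\gamma(t))=0$ for every smooth curve $\gamma$ in
$\M$ with $\gamma(0)=G$.

\begin{defn}
A matrix $G\in\M$ is \emph{equidistributed} if the list $(|G_{j,x}|)_{j\in\Zn}$
is the same for all $x\in\Zn$, up to permutation.
\end{defn}

\subsection{The frame potentials}

We write the potentials of \cite{BH15} in vector notation. The space $\R^N$
carries its Euclidean inner product, and $D:\R^N\to\R^N$ is given by
$(Du)_x=u_x-u_{x+1}$. Thus $Du=0$ if and only if $u$ is a constant vector.

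\begin{defn}
Let $\alpha,\beta,\delta,\eta>0$. For $G\in\M$, define
$r^\alpha(G),s(G)\in\R^N$ by
$$
  r^\alpha_x(G)=\frac1\alpha\sum_{j\ne x}e^{\alpha|G_{j,x}|^2}\,,
  \qquad s_x(G)=e^{G_{x,x}^2}\,,
$$
and let $C_{N,K}^2=\frac{K(N-K)}{N^2(N-1)}$. The \emph{chain}, \emph{diagonal}
and \emph{sum potentials} are
\begin{align*}
 \Uch(G)&=\|Dr^\alpha(G)+\beta Ds(G)\|^2\,,\\
 \Udiag(G)&=\frac1\delta\sum_j e^{\delta G_{j,j}^2}
            -\frac N\delta e^{\delta K^2/N^2}\,,\\
 \Usum(G)&=\sum_{j\ne l}e^{\eta|G_{j,l}|^2}
            +\sum_j e^{\eta(G_{j,j}^2-K^2/N^2+C_{N,K}^2)}\,,
\end{align*}
and the \emph{combined potential} is $\Umain=\Uch+\Udiag+\Usum$.
\end{defn}

The row sum potential denoted by $R_x^{\alpha,\beta}$ in \cite{BH15} is
$r_x^\alpha+\beta s_x$.

\section{Bounds for the potentials and the absence of zero entries}
\label{sec:bounds}

The size of the potential is compared with the threshold
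$$
   B_\eta=2+(N^2-2)\,e^{\eta m/(N^2-2)}\,,\qquad\text{where}\quad
   m=K-\frac{K^2}{N}+\frac{K(N-K)}{N(N-1)}\,.
$$
Both this constant and the following argument are those of
\cite[Section 4.3.1]{BH15}.

\begin{prop}\label{prop:nozeros}
If $G\in\M$ and $\Umain(G)<B_\eta$ for some $\alpha,\beta,\delta,\eta>0$, then
$G$ has no zero entries.
\end{prop}

\begin{proof}
Clearly $\Uch\ge0$. Also $\Udiag\ge0$, because $t\mapsto e^{\delta t^2}$ is
convex and the diagonal entries have mean $K/N$. Hence $\Usum(G)<B_\eta$.

Now $\Usum(G)$ is a sum of $N^2$ exponentials whose exponents add up to
$\eta m$, by \eqref{eq:parseval}. If $G$ had a zero entry, then by
\eqref{eq:parseval} it would have one off the diagonal, and by $G=G^*$ two of
the exponents would be zero. Jensen's inequality for the other $N^2-2$ terms
would then give $\Usum(G)\ge B_\eta$, a contradiction.
\end{proof}

\section{Critical points on $\M$}\label{sec:crit}

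\subsection{Moving the diagonal}

Given a smooth curve $\gamma$ in $\M$, we write $\dot s$ for the derivative of
$s(\gamma(t))$ at $t=0$, and likewise for other functions on $\M$. Up to a
constant vector, $\dot s$ can be prescribed freely.

\begin{lemma}\label{lem:curve}
Let $G\in\M$ have no zero entries and let $u\in\R^N$. Then there is a smooth
curve $\gamma$ in $\M$ with $\gamma(0)=G$ and $D\dot s=Du$.
\end{lemma}

\begin{proof}
The numbers $w_j=2G_{j,j}e^{G_{j,j}^2}$ are positive, so there is $c\in\R$ for
which the numbers $v_j=(u_j-c)/w_j$ add up to zero. Define
$A\in\mathbb F^{N\times N}$ by
$$
   A_{j,l}=\frac{v_j-v_l}{2N\,G_{l,j}}\,.
$$
Since $G=G^*$, we have $A^*=-A$, so $\gamma(t)=e^{tA}Ge^{-tA}$ lies in $\M$.
The diagonal entries of $\gamma'(0)=AG-GA$ are
$$
  \sum_l(A_{j,l}G_{l,j}-G_{j,l}A_{l,j})=\frac1N\sum_l(v_j-v_l)=v_j\,.
$$
By the chain rule, $\dot s_j=w_jv_j=u_j-c$, and thus $D\dot s=Du$.
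\end{proof}

\subsection{The chain potential as a polynomial in its weight}

Next, we use these curves to test criticality.

\begin{prop}\label{prop:chain}
Let $G\in\M$ have no zero entries, let $\alpha>0$, and let $\Psi:\M\to\R$ be a
fixed smooth function. If $\nabla(\Uch+\Psi)(G)=0$ for three distinct values of
$\beta$, then $s(G)$ and $r^\alpha(G)$ are constant vectors.
\end{prop}

\begin{proof}
Abbreviate $r=r^\alpha(G)$ and $s=s(G)$. For any $u\in\R^N$, the derivative of
$\Uch+\Psi$ along the curve of Lemma~\ref{lem:curve} is
$$
   2\,\langle Dr+\beta Ds,\;D\dot r^\alpha+\beta Du\rangle+\dot\Psi\,.
$$
The curve does not depend on $\beta$, so this is a polynomial in $\beta$ of
degree at most two. It has three roots, hence its coefficients vanish. Those of
$\beta^2$ and $\beta$ give
$$
   \langle Ds,Du\rangle=0\qquad\text{and}\qquad
   \langle Dr,Du\rangle+\langle Ds,D\dot r^\alpha\rangle=0\,.
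$$
With $u=s$, the first identity shows $Ds=0$. With $u=r$, the second one then
shows $Dr=0$.
\end{proof}

\subsection{Equidistribution of family-wise critical points}

We now obtain the main theorem. A matrix that satisfies its first hypothesis is
called a \emph{family-wise critical point} in \cite{BH15}.

\begin{thm}[Bodmann and Haas \cite{BH15}]\label{thm:main}
Let $G\in\M$, let $I,J,T\subseteq(0,\infty)$ be nonempty open intervals, and let
$\eta>0$. Suppose that $\nabla\Umain(G)=0$ for all $\alpha\in I$, $\beta\in J$
and $\delta\in T$, and that $\Phi^{\alpha',\beta',\delta',\eta}(G)<B_\eta$ for
some $\alpha',\beta',\delta'\in(0,\infty)$. Then $G$ is equidistributed.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:nozeros}, $G$ has no zero entries. Fix $\delta\in T$
and apply Proposition~\ref{prop:chain} with $\Psi=\Udiag+\Usum$. It shows that
for each $\alpha\in I$, the sum
\begin{equation}\label{eq:expsum}
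   \sum_j e^{\alpha|G_{j,x}|^2}=\alpha\,r_x^\alpha(G)+\bigl(s_x(G)\bigr)^\alpha
\end{equation}
does not depend on $x$. The functions $\alpha\mapsto e^{\lambda\alpha}$,
$\lambda\in\R$, are linearly independent on $I$, being eigenfunctions of
$d/d\alpha$ with distinct eigenvalues. Therefore the coefficient of
$e^{\lambda\alpha}$ on the left of \eqref{eq:expsum} does not depend on $x$.
This coefficient is the number of $j$ with $|G_{j,x}|^2=\lambda$, so $G$ is
equidistributed.
\end{proof}

\subsection{A characterization by the chain potential alone}

The proof of the main theorem is complete at this point. We add a consequence
of the method. Call $G\in\M$ \emph{orthodecomposable} if the graph on $\Zn$ that
joins distinct $a$ and $b$ whenever $G_{a,b}\ne0$ is disconnected. For matrices
without zero entries, Bodmann and Haas characterized equidistribution by the
criticality of $\Uch+\Udiag$ on intervals of all three parameters
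\cite[Section 4.3.4]{BH15}. The next result permits zero entries and shows that
the diagonal potential can be omitted.

\begin{cor}\label{cor:char}
Suppose $G\in\M$ is not orthodecomposable. Let $I\subseteq(0,\infty)$ be a
nonempty open interval, let $J\subseteq(0,\infty)$ have at least three elements,
and let $\Psi:\M\to\R$ be smooth. Then $\nabla(\Uch+\Psi)(G)=0$ for all
$\alpha\in I$ and $\beta\in J$ if and only if $G$ is equidistributed and
$\nabla\Psi(G)=0$.
\end{cor}

\begin{proof}
We first check that Lemma~\ref{lem:curve} remains true for $G$. No column of $G$
vanishes, so $w_j>0$ by \eqref{eq:parseval}. If $a$ and $b$ are joined, let $A$
have the entries $A_{a,b}=1/(2G_{b,a})$ and $A_{b,a}=-1/(2G_{a,b})$, and zeros
elsewhere. Then $A^*=-A$, and the diagonal of $AG-GA$ is the difference
$e_a-e_b$ of canonical basis vectors. Since the graph is connected, these
differences span all $v\in\R^N$ with sum zero. A real linear combination of such
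matrices thus serves as $A$ in the lemma.

Proposition~\ref{prop:chain} used the absence of zero entries only through the
lemma. Hence criticality for all $\alpha\in I$ and $\beta\in J$ implies
equidistribution, by \eqref{eq:expsum} as before.

It remains to show that $\nabla\Uch(G)=0$ whenever $G$ is equidistributed. In
that case the diagonal is constant by \eqref{eq:parseval}, so all columns also
have the same list of off-diagonal magnitudes. Thus $Ds(G)=Dr^\alpha(G)=0$, and
$G$ minimizes the nonnegative function $\Uch$.
\end{proof}

The assumption that $G$ is not orthodecomposable cannot simply be dropped.

\begin{ex}
Let $K<N$ and let $G\in\M$ be diagonal. Each of the functions
$H\mapsto|H_{j,l}|^2$ maps $\M$ into $[0,1]$ and equals $0$ or $1$ at $G$, so it
is critical there. By the chain rule, $G$ is critical for $\Uch$, $\Udiag$ and
$\Usum$, whatever the parameters. However, $G$ has both zero and nonzero
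columns, so it is not equidistributed.
\end{ex}

\end{document}
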